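\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\tO}{\widetilde{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{hypo}[theorem]{Hypothesis}
\newtheorem{prob}{Problem}

\title{A Necessary and Sufficient Hypothesis for\\ Tight Dynamic Range Mode Lower Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jin and Xu [STOC'22] proved that combinatorial data structures for Dynamic Range Mode need $n^{2/3-o(1)}$ time per operation, assuming the combinatorial $4$-Clique hypothesis. We replace this assumption by the weakest possible one. In \emph{Subset BMM}, two Boolean matrices are pre-processed, and a query asks for their product over a given subset of the inner indices. The $4$-Clique hypothesis implies that combinatorial algorithms need cubic time per query. We show that:
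\begin{itemize}
\item This cubic bound is \emph{equivalent} to the $n^{2/3-o(1)}$ bound for Dynamic Range Mode. It is also equivalent to the optimality of each point of the trade-off between $n^{2\alpha}$ update time and $n^{1-\alpha}$ query time, and to the Jin--Xu bounds for Dynamic Range Minority and Dynamic $2$-Pattern Document Retrieval.
\item Dynamic Range Mode has a randomized combinatorial data structure with amortized time $n^{2/3}/2^{\Omega(\log^{1/4} n)}$.
\item For \emph{monotone} data structures, the whole trade-off is optimal up to poly-logarithmic factors with no hypothesis, even with unlimited pre-processing.
\end{itemize}
The main new tool handles online deletions of witnesses from a Boolean product without counting witnesses. It predicts which indices will have to be examined.
\end{abstract}

\section{Introduction}

Polynomial lower bounds for dynamic problems usually rest on a fine-grained hypothesis. Such a bound can have the right exponent and still assume more than it needs. The recent refutation of the $3$SUM and APSP hypotheses \cite{AV26} is a good reason to ask exactly what a given bound needs.

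We study this question for Dynamic Range Mode: maintain a sequence of at most $n$ integers (\emph{colors}) under insertions and deletions, and report a most frequent color of a query range. Combinatorial data structures, meaning those that avoid fast matrix multiplication and similar algebraic techniques, achieve $\tO(n^{2/3})$ time per operation \cite{CDL14,EHMS18}. Jin and Xu \cite{JX22} ruled out $O(n^{2/3-\eps})$ time for combinatorial data structures with polynomial pre-processing. They assumed the \emph{combinatorial $4$-Clique hypothesis}, that no combinatorial algorithm detects a $4$-clique in an $n$-vertex graph in $O(n^{4-\eps})$ time.

\paragraph{Subset BMM hypothesis.}
Our assumption concerns Boolean Matrix Multiplication (BMM) with pre-processing, in the spirit of $3$SUM in pre-processed universes \cite{CL15}. We write the rows of the first matrix and the columns of the second as sets.

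\begin{prob}[Subset BMM]
Pre-process sets $A_1,\dots,A_N,B_1,\dots,B_N\subseteq[N]$. Given an online query $X\subseteq[N]$, decide for every pair $(i,j)$ whether $A_i\cap B_j\cap X\neq\emptyset$.
\end{prob}

\begin{hypo}[Combinatorial Subset BMM Hypothesis]\label{hyp}
For every $\eps>0$, Subset BMM has no combinatorial algorithm with $\poly(N)$ pre-processing time and $O(N^{3-\eps})$ amortized query time.
\end{hypo}

For combinatorial algorithms, Proposition~\ref{prop:order} gives
\[
4\text{-Clique hypothesis}\ \Longrightarrow\ \text{Subset BMM hypothesis}\ \Longrightarrow\ \text{BMM hypothesis}.
\]
We know of no converse to either implication.

\subsection{Our Contributions}

\paragraph{The exact hypothesis for Dynamic Range Mode.}
Treating frequent and infrequent colors separately, as in \cite{JX22}, gives $\tO(n^{2\alpha})$ update time and $\tO(n^{1-\alpha})$ query time for any $0<\alpha<1$. The two are equal at $\alpha=1/3$. Our main theorem determines when this trade-off is optimal.

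\begin{theorem}\label{thm:main}
Fix any $0<\alpha<1$. The following statements are equivalent, where data structures have $\poly(n)$ pre-processing time and all other time bounds are amortized.
\begin{enumerate}
\item[(a)] Hypothesis~\ref{hyp} holds.
\item[(b)] For every $\eps>0$, no combinatorial data structure solves Dynamic Range Mode with $O(n^{2\alpha-\eps})$ update time and $O(n^{1-\alpha-\eps})$ query time.
\item[(c)] Statement (b) holds for Dynamic Range Minority.
\item[(d)] For every $\eps>0$, no combinatorial data structure solves the decision version of Dynamic $2$-Pattern Document Retrieval with $O(n^{2/3-\eps})$ update time and $\tO(|T_1|+|T_2|+n^{2/3-\eps})$ query time, where $T_1,T_2$ are the patterns.
\end{enumerate}
\end{theorem}

Thus the range mode theorem of \cite{JX22} holds under Hypothesis~\ref{hyp}, and every assumption that yields its conclusion implies Hypothesis~\ref{hyp}. Since (a) does not mention $\alpha$, a polynomial improvement at one point of the trade-off would give one at every point.

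Deriving (b)--(d) from (a) only requires the constructions of \cite{JX22} with different parameters. The work lies in the converse. It must use a Boolean algorithm that processes a whole set $X$ at once to maintain large frequencies under single online updates. Deletions are the main difficulty. The algebraic data structures for range mode \cite{SX20,GPVX21} count witnesses and subtract the deleted ones, but a Boolean product supplies no counts. Section~\ref{sec:dec} shows how to do without them.

\paragraph{Other problems.}
Two more bounds of \cite{JX22} hold under the weaker hypothesis. By Theorem~\ref{thm:main}, beating either one would therefore speed up Dynamic Range Mode.

\begin{theorem}\label{thm:other}
Assume Hypothesis~\ref{hyp} and let $\eps>0$. No combinatorial data structure with polynomial pre-processing solves $st$ Subgraph Connectivity on $M$ edges with amortized update time $O(M^{2/3-\eps})$ and query time $O(M^{1-\eps})$. None solves Dynamic 2D Orthogonal Range Color Counting with amortized update and query time $O(n^{2/3-\eps})$.
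\end{theorem}

\paragraph{A faster combinatorial data structure.}
The converse reduction also transfers subpolynomial savings. Cui, Liu, and Woodruff \cite[Theorem 1.1]{CLW26}, improving on \cite{AFK24}, multiply $N\times N$ Boolean matrices combinatorially in $N^3/2^{\Omega(\sqrt{\log N})}$ time. We obtain the following.

\begin{theorem}\label{thm:fast}
Dynamic Range Mode and Dynamic Range Minority have randomized combinatorial data structures with $\poly(n)$ pre-processing time and $n^{2/3}/2^{\Omega(\log^{1/4}n)}$ amortized update and query time.
\end{theorem}

\paragraph{An unconditional lower bound.}
In a restricted model we remove the hypothesis altogether. A \emph{monotone} data structure sees positions and colors, but handles the multiplicities of elements only through nondecreasing functions, such as sums and maxima. Section~\ref{sec:mono} gives the definition.

\begin{theorem}\label{thm:mono}
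Fix $0<\alpha<1$. Every monotone data structure for Dynamic Range Mode has amortized update cost $\Omega(n^{2\alpha}/\log^3n)$ or amortized query cost $\Omega(n^{1-\alpha}/\log^3n)$, regardless of pre-processing and space. This is tight up to poly-logarithmic factors.
\end{theorem}

\paragraph{What remains open.}
We do not derive the $n^{2/3-o(1)}$ bound from the ordinary combinatorial BMM hypothesis. By Theorem~\ref{thm:main}, doing so amounts to proving that hypothesis equivalent to Hypothesis~\ref{hyp}. Also, the monotone model does not contain every combinatorial algorithm. In particular, it excludes the one in Theorem~\ref{thm:fast}.

\subsection{Further Related Works}

Sandlund and Xu \cite{SX20} first beat the exponent $2/3$ using fast matrix multiplication, and Gu, Polak, Vassilevska Williams, and Xu \cite{GPVX21} obtained $O(n^{0.6524})$ time. So the word ``combinatorial'' cannot be dropped from the lower bound. Hu and Polak \cite{HP24} reduced several non-Boolean online matrix-vector products, including a monotone min-plus product, to the Boolean one. Their equivalences are the closest in spirit to ours. Ko \cite{Ko26} gives unconditional lower bounds for range mode through set disjointness. To our knowledge, no polynomial bound is known in the unrestricted cell-probe model.

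\section{Preliminaries}

We use the word-RAM with $O(\log n)$-bit words. Logarithms have base $2$, and $\tO$ hides poly-logarithmic factors in the size of the problem being solved. As usual, ``combinatorial'' is informal. Our reductions are black-box and use only sampling, sorting, enumeration and search trees.

Algorithms may be randomized, both in the hypotheses and in Theorems~\ref{thm:main}--\ref{thm:fast}. The operation sequence is fixed in advance and revealed online, and each answer must be correct with probability at least $2/3$. Amortized times $U$ and $Q$ mean that $u$ updates and $q$ queries take expected time $\poly(n)+uU+qQ$. Whenever we call an assumed algorithm, we run logarithmically many independent copies, so that its error probability is an arbitrarily small inverse polynomial. We then treat its answers as correct.

An element of $A_i\cap B_j\cap X$ is a \emph{witness} of the pair $(i,j)$.

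\begin{prop}\label{prop:order}
The combinatorial $4$-Clique hypothesis implies Hypothesis~\ref{hyp}, which implies the combinatorial BMM hypothesis.
\end{prop}
\begin{proof}
A Subset BMM query is one Boolean product, which proves the second implication. For the first, suppose Subset BMM has pre-processing time $O(N^c)$ and query time $O(N^{3-\eps})$, where $c\ge1$ and $\eps\le1$. Split the vertices of an $n$-vertex graph into groups of size $N=\lceil n^{1/c}\rceil$. For each triple of groups $(I,J,L)$, pre-process the neighborhoods in $L$ of the vertices of $I$ and $J$. For each vertex $v$, query its neighborhood in $L$, and check whether some pair $(i,j)$ that has a witness forms a triangle with $v$. This detects a $4$-clique in time $\tO((n/N)^3\cdot nN^{3-\eps})=\tO(n^{4-\eps/c})$.
\end{proof}

\section{Lower Bounds under the Subset BMM Hypothesis}\label{sec:lower}

In this section we prove Theorem~\ref{thm:other} and show that (a) implies (b)--(d) in Theorem~\ref{thm:main}. The gadgets are adapted from \cite{JX22}. The range mode gadget goes back to \cite{CDL14}.

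An \emph{$(m,D)$-tile} is a Subset BMM instance with $m$ sets $A_i$ and $m$ sets $B_j$ over the universe $[D]$. An instance of size $N\ge m,D$ splits into $O(N^3/(m^2D))$ tiles. Except in Section~\ref{sec:conn}, we take
\[
N=n,\qquad m=\lceil n^{\alpha}\rceil,\qquad D=\lfloor n/(4m)\rfloor .
\]
It then suffices to answer a tile query with $O(D)$ updates and $O(m^2)$ queries to a data structure of size at most $n$. Indeed, with update time $O(n^{2\alpha-\eps})$ and query time $O(n^{1-\alpha-\eps})$ for a small $\eps>0$, a tile query costs $\tO(m^2Dn^{-\eps})$. Summing over the tiles refutes Hypothesis~\ref{hyp}.

\subsection{Range Mode}\label{sec:gadget}

\begin{prob}[Dynamic Range Mode and Minority]
Maintain a sequence of at most $n$ colors under insertions and deletions. A mode query returns a most frequent color of a given range. A minority query returns a least frequent color among those present in the range.
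\end{prob}

For $i=1,\dots,m$, write $[D]\setminus A_i$ followed by $A_i$. Next write a middle copy of $[D]$. Finally, for $j=1,\dots,m$, write $B_j$ followed by $[D]\setminus B_j$. Given $X$, insert its elements next to the middle copy. The length is at most $(2m+2)D\le n$.

In the range from the start of $A_i$ to the end of $B_j$, color $d$ has frequency
\begin{equation}\label{eq:freq}
\kappa_{ij}+[d\in A_i]+[d\in B_j]+[d\in X],
\end{equation}
where $\kappa_{ij}\ge1$ does not depend on $d$. So $(i,j)$ has a witness if and only if the reported mode is one. We make these $m^2$ queries and delete $X$ again. For minority, we first replace $A_i$, $B_j$ and $X$ by their complements. This proves (b) and (c).

\subsection{$st$ Subgraph Connectivity}\label{sec:conn}

Here the vertices of a fixed graph are switched on and off. A query asks whether two fixed vertices $s,t$ are joined by a path of on vertices.

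Take $m=\lceil N^{1/4}\rceil$ and $D=m^2$. For each tile, build a graph with all edges $su_i$ and $v_jt$, the edges $u_iy_d$ for $d\in A_i$, and the edges $y_dv_j$ for $d\in B_j$. It has $M=O(m^3)$ edges.

Given $X$, process the tiles in turn, with $s,t$ on and with $y_d$ on exactly when $d\in X$. For each $i$, make $u_i$ the only on vertex of its layer. Let $v_j$ be on exactly when $(i,j)$ is not yet known to have a witness in any tile. Then $s$ and $t$ are connected if and only if one of these pairs has a witness in this tile. While they are connected, find such a $j$ by binary search, record $(i,j)$, and switch $v_j$ off.

As in \cite{VW18}, each pair is found only once overall. Finding it costs $\tO(m)$ updates and $\tO(1)$ queries. The remaining work is $O(m^2)$ updates and $m$ queries per tile. The bounds excluded by Theorem~\ref{thm:other} would thus give query time $\tO(N^2m^3+N^3m^{-3\eps})$, contradicting Hypothesis~\ref{hyp}.

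\subsection{Document Retrieval and Color Counting}

Let $\alpha=1/3$. In the decision version of Dynamic $2$-Pattern Document Retrieval, fixed strings of total length at most $n$ are switched on and off. A query asks whether some on string contains both of two patterns. For each $d\in[D]$, create a string consisting of the symbols $u_i$ with $d\in A_i$ and the symbols $v_j$ with $d\in B_j$. Switch on exactly the strings in $X$ and query all pairs $(u_i,v_j)$. This proves (d).

In Dynamic 2D Orthogonal Range Color Counting, colored points are inserted and deleted, and a query counts the colors in a rectangle. Place the colors of $A_i$ at $(i,m+1-i)$ and those of $B_j$ at $(-j,j-m-1)$. Insert the colors of $X$ at the origin for the duration of the tile query. Three rectangles give $|A_i\cup X|$, $|B_j\cup X|$ and $|A_i\cup B_j\cup X|$. The sizes of $X$, $A_i$, $B_j$ and $A_i\cup B_j$ are known or precomputed, so inclusion-exclusion gives $|A_i\cap B_j\cap X|$. This completes the proof of Theorem~\ref{thm:other}.

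\section{Faster Data Structures from Subset BMM}

Fix an algorithm for Subset BMM that, on size $t$, has pre-processing time $\poly(t)$ and query time $O(t^3/\sigma(t))$, where $\sigma(t)\le t$. Let $\delta>0$ be a sufficiently small constant, depending on $\alpha$ and on the pre-processing exponent. We use powers of two $K,g,h\ge2$, and set
\[
w=K^5,\qquad \lambda=w^{30},\qquad s=h^2 .
\]
We assume that
\begin{equation}\label{eq:param}
\sigma(g)\ge\lambda^3,\qquad \sigma(h)\ge g\lambda^2,\qquad s\le n^{\delta}.
\end{equation}
In particular, $g\ge\lambda^3$ and $h\ge g\lambda^2$. We will save a factor $K$ in both update and query time, and choose the parameters in Section~\ref{sec:finish}. ``With high probability'' means with probability $1-n^{-C}$ for a constant $C$ as large as we like. Failure events contribute negligibly to the expected time.

\subsection{Decremental Subset BMM}\label{sec:dec}

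\begin{prob}[Decremental Subset BMM]
Pre-process $A_1,\dots,A_s,B_1,\dots,B_s\subseteq[s]$, and then run a sequence of \emph{sessions}. A session starts with a new set $X\subseteq[s]$. Each of its operations deletes an element of $X$ or asks whether one given pair $(i,j)$ has a witness.
\end{prob}

Sampling finds a witness when there are many, and Boolean products can locate the witnesses when there are very few. The hard pairs lose their witnesses in a short burst between two product computations. However, all pairs emptied by the same burst have their witnesses in one small set $R$. We do not know $R$ in advance. The next lemma computes a single substitute $Z$ that works for every $R$.

\begin{lemma}[Prediction]\label{lem:predict}
Let $(S_e)_{e\in E}$ be subsets of $[s]$ with constant-time membership tests. In $\tO(s^2\lambda^2)$ time we can compute a set $Z$ of size at most $(s/\lambda)\log s$ such that the following holds with high probability. For every $R\subseteq[s]$ with $|R|\le s/\lambda^2$, only $O(|E|\log s/\lambda)$ indices $e$ satisfy
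\begin{equation}\label{eq:bad}
|S_e\setminus R|<\lambda\qquad\text{and}\qquad |S_e\setminus Z|>4\lambda .
\end{equation}
\end{lemma}
\begin{proof}
Assume $E\ne\emptyset$, and sample $\nu=\lambda^2\lceil s+C\log n\rceil$ indices from $E$ with replacement. Start with $Z=\emptyset$, and call a sample $e$ \emph{live} if $|S_e\setminus Z|>4\lambda$. Repeat the following step $\log s$ times. Each live sample $e$ gives weight $\lceil s/|S_e\setminus Z|\rceil$ to every element of $S_e\setminus Z$. Then the $s/\lambda$ elements that received the most weight in this step are added to $Z$. The size and time bounds are immediate.

Fix $R$, and consider a step that enlarges $Z$ to $Z'$. The total weight is at most $2s\nu$, so every element outside $Z'$ has weight at most $2\lambda\nu$. Hence $R\setminus Z'$ has weight at most $2s\nu/\lambda$. Call a live sample \emph{exceptional} in this step if
\[
|(S_e\cap R)\setminus Z'|>\tfrac14|S_e\setminus Z| .
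\]
Such a sample gives weight more than $s/4$ to $R\setminus Z'$, so at most $8\nu/\lambda$ samples are exceptional. Any other live sample with $|S_e\setminus R|<\lambda$ satisfies
\[
|S_e\setminus Z'|<\lambda+\tfrac14|S_e\setminus Z|<\tfrac12|S_e\setminus Z| .
\]
A sample that satisfies \eqref{eq:bad} at the end was live in every step. Its set cannot have been halved $\log s$ times, so it was exceptional at least once. Thus at most an $(8\log s)/\lambda$ fraction of the samples satisfy \eqref{eq:bad}.

For a fixed pair $(R,Z)$, the fraction of $E$ satisfying \eqref{eq:bad} exceeds the sample fraction by more than $1/\lambda$ with probability at most $\exp(-2\nu/\lambda^2)$, by Hoeffding's inequality. A union bound over all $4^s$ pairs of subsets finishes the proof.
\end{proof}

\begin{lemma}\label{lem:dec}
Decremental Subset BMM can be solved with $\tO(\poly(s))$ pre-processing time, and with amortized time $\tO(s^3/\lambda)$ per session plus $\tO(s/\lambda)$ per query.
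\end{lemma}
\begin{proof}
For a pair $e=(i,j)$, let $W_e$ be its current witness set. A \emph{cover} of $e$ is a list containing $W_e$. It stays valid for the rest of the session. A cover is \emph{short} if its length is at most $(\log s+4)s/\lambda$. Each pair keeps the first short cover found for it in the session.

For $t\in\{g,h\}$, cut $[s]$ into intervals of length $t$, and pre-process the resulting $(s/t)^3$ Subset BMM instances of size $t$. Given $Y\subseteq[s]$, querying all of them takes $\tO(s^3/\sigma(t))$ time. It tells us, for each $e$, which intervals meet $A_i\cap B_j\cap Y$. Let $F_t(e,Y)$ be the union of these intervals, stored as a list of intervals. Then
\[
A_i\cap B_j\cap Y\subseteq F_t(e,Y),\qquad |F_t(e,Y)|\le t\,|A_i\cap B_j\cap Y| .
\]

\emph{Updates.} Divide a session into \emph{rounds} of $s/\lambda^2$ deletions, and each round into \emph{stages} of $q=s/(g\lambda)$ deletions. Note that $q\ge\lambda$. At the start of a round, compute the covers $F_g(e,X)$ for all $e$. All pairs are initially unmarked. At the start of a stage, do the following.
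\begin{enumerate}
\item For each unmarked pair, estimate $|W_e|$ from $O((s/q)\log n)$ random indices, and mark the pair if the estimate is at most $3q$. By Chernoff bounds, with high probability all pairs with $|W_e|\le2q$ are now marked, and all marked pairs have $|W_e|\le4q$.
\item Let $E$ be the set of newly marked pairs. Apply Lemma~\ref{lem:predict} to their current witness sets $S_e=W_e$, obtaining $Z$.
\item For $e\in E$, form the cover consisting of $Z$ and $F_h(e,X\setminus Z)$. The set $Z$ is stored once and shared.
\end{enumerate}
There are $O(\lambda^2)$ rounds and $O(g\lambda)$ stages. By \eqref{eq:param} and $s\ge g^2\lambda^4$, the total time is
\[
\tO\left(\lambda^2\frac{s^3}{\sigma(g)}+g\lambda\Big(s^2g\lambda+s^2\lambda^2+\frac{s^3}{\sigma(h)}\Big)\right)=\tO(s^3/\lambda).
\]

\emph{Queries.} If $e$ has a short cover, scan it. Otherwise test $O((s/\lambda)\log n)$ random indices. If none is a witness, perform a \emph{full scan} of $[s]$ to compute $W_e$, which is itself a cover. The answer is correct in all cases, so it remains to bound the cost of full scans.

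If $|W_e|\ge\lambda$, sampling succeeds with high probability. A full scan with $|W_e|<\lambda$ produces a short cover, so it happens at most once per pair in a session. Consider such a scan. At the start of the current stage, $e$ had fewer than $q+\lambda\le2q$ witnesses, so $e$ is marked. Had it been marked in an earlier round, the current round would have given it a cover of length at most $4qg=4s/\lambda$, which is short.

So $e$ was marked in some stage of the current round. Let $E,Z,S_e$ be the sets of that stage, and let $R$ contain all indices deleted in this round. Since $S_e\setminus R\subseteq W_e$, we have $|S_e\setminus R|<\lambda$. Moreover $|S_e\setminus Z|>4\lambda$, as otherwise step 3 would have produced a short cover, of length at most $|Z|+4\lambda h\le|Z|+4s/\lambda$. Hence $e$ satisfies \eqref{eq:bad}.

By Lemma~\ref{lem:predict}, only $\tO(|E|/\lambda)$ pairs of $E$ undergo a full scan. The sets $E$ of different stages are disjoint. The session therefore has $\tO(s^2/\lambda)$ full scans, each of cost $O(s)$.
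\end{proof}

\subsection{Decremental Max-Plus Product}

\begin{prob}[Decremental Max-Plus]
Pre-process integer $s\times s$ matrices $a,b$. A session starts with a new vector $x\in\mathbb{Z}^s$ and with $X=[s]$. Each operation deletes an element of $X$, or gives $(i,j)$ and asks for an index $d\in X$ maximizing $v(i,j,d)=a_{id}+b_{jd}+x_d$, if $X\neq\emptyset$.
\end{prob}

Cut the rows of $b$ into strips of $w$ consecutive rows, and let $\hat\jmath$ be the first row in the strip of $j$. Call $d$ \emph{steep} for $j$ if $|b_{jd}-b_{\hat\jmath d}|>w$, and let $\Delta_j$ be the set of these indices.

The next proof follows the approach of Bringmann, Grandoni, Saha, and Vassilevska Williams \cite{BGSV19}: approximate on a coarse grid, shift rows and columns, and count $4$-cycles. We also use the bucketing method for maximum witnesses \cite{CKL07}. The additional requirement here is that all Boolean matrices be fixed before $x$ and the deletions are known.

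\begin{lemma}\label{lem:maxplus}
Decremental Max-Plus can be solved with $\tO(\poly(s))$ pre-processing time, and with amortized time $\tO(s^3/w)$ per session plus $\tO(s/w+|\Delta_j|)$ per query $(i,j)$.
\end{lemma}
\begin{proof}
Put $\hat b_{jd}=b_{\hat\jmath d}$ and $\hat v(i,j,d)=a_{id}+\hat b_{jd}+x_d$.

\emph{Pre-processing.} Compute all sets $\Delta_j$. For each matrix $c\in\{a,\hat b\}$, call positions $(i,d)$ and $(i',d')$ \emph{close} if
\[
|c_{id}-c_{id'}-c_{i'd}+c_{i'd'}|\le4w .
\]
While some position is close to at least $s^2/w^6$ unassigned positions, make it a \emph{pivot} and assign all those positions to it. There are at most $w^6$ pivots. Call the positions left unassigned \emph{rare}. Every position is close to fewer than $s^2/w^6$ rare positions. Equal rows have the same rare positions. A triple $(i,j,d)$ is \emph{rare} if $(i,d)$ is rare in $a$ or $(j,d)$ is rare in $\hat b$.

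If $(i,d)$ is assigned to $(i',d')$, then $c_{id}=c_{id'}+(c_{i'd}-c_{i'd'})+u$ for an integer $|u|\le4w$. Grouping by the pivot and by $u$, we partition the non-rare positions of $a$ into $O(w^7)$ classes. On each class, $a_{id}=\phi_i+\phi'_d$ for some vectors $\phi,\phi'$. In the same way, with $|u|\le5w$, the positions $(j,d)$ that are neither rare nor steep fall into $O(w^7)$ classes on which $b_{jd}=\psi_j+\psi'_d$.

For each class $P$ of $a$ and each class $Q$ of $b$, pre-process $w^{15}$ copies of Lemma~\ref{lem:dec} on the sets
\[
A_i=\{d:(i,d)\in P\},\qquad B_j=\{d:(j,d)\in Q\}.
\]
There are $O(w^{29})=O(\lambda/w)$ copies in all.

\emph{Sessions.} Given $x$, we build three kinds of structures and maintain them under deletions.
\begin{enumerate}
\item For each $(P,Q)$, sort $[s]$ by $x_d+\phi'_d+\psi'_d$ and cut it into $w^{15}$ equal buckets. Start a session of one copy on each bucket.
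\item For each $(i,\hat\jmath)$, keep two search trees ordered by $\hat v(i,\hat\jmath,d)$. The first contains $X$. The second contains those $d\in X$ for which the triple is rare.
\item Call $(i,j)$ \emph{crowded} if, at the start of the session, some closed interval of length $2w$ contains the values $\hat v(i,j,d)$ of more than $s/w$ rare triples. This depends only on $(i,\hat\jmath)$ and can be read from the second tree. For each crowded pair, keep $X$ ordered by $v(i,j,d)$.
\end{enumerate}
The first two items cost $\tO(s^3/w)$ per session. So does the third, by the following claim.

\begin{claim}
At most $2s^2/w$ pairs are crowded.
\end{claim}
\begin{proof}
Choose one such interval for every crowded pair, and let $T$ be the set of rare triples whose values lie in the interval of their pair. Fix $j$. Form the bipartite graph of the positions $(i,d)$ that are rare in $a$ and have $(i,j,d)\in T$. Suppose it has $\eta s^2$ edges. Two applications of Cauchy--Schwarz give at least $\eta^4s^4$ quadruples $(i,i',d,d')$, with repetitions allowed, for which all four edges are present. Each satisfies
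\[
|a_{id}-a_{id'}-a_{i'd}+a_{i'd'}|\le|\hat v(i,j,d)-\hat v(i,j,d')|+|\hat v(i',j,d)-\hat v(i',j,d')|\le4w .
\]
So $(i',d')$ is a rare position close to $(i,d)$. It follows that $\eta^4s^4\le\eta s^2\cdot s^2/w^6$, and hence $\eta\le w^{-2}$. The same argument with $i$ fixed handles positions that are rare in $\hat b$. Thus $|T|\le2s^3/w^2$, while each crowded pair contributes more than $s/w$ triples.
\end{proof}

\emph{Queries.} A crowded pair is answered directly. Otherwise we return the best of the following candidates.
\begin{itemize}
\item All indices in $\Delta_j\cap X$.
\item For each $(P,Q)$, the best index of $A_i\cap B_j\cap X$. On this set, $v(i,j,d)$ differs from the sorting key by the constant $\phi_i+\psi_j$. So we query all buckets and scan the highest one with a witness. Over all $(P,Q)$ this costs $\tO(w^{29}s/\lambda+w^{14}s/w^{15})=\tO(s/w)$.
\item If $X\setminus\Delta_j\ne\emptyset$, let $\mu$ be the maximum of $\hat v(i,j,d)$ on this set. We find it by skipping at most $|\Delta_j|$ entries of the first tree. Take all entries of the second tree with value in $[\mu-2w,\mu]$. There are at most $s/w$ of them.
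\end{itemize}
Let $d^*$ be optimal. If $d^*$ is steep or its triple is not rare, the first two items find an index at least as good. Otherwise, since $|v-\hat v|\le w$ outside $\Delta_j$, we have $\mu\ge\hat v(i,j,d^*)\ge v(i,j,d^*)-w\ge\mu-2w$. So the third item finds $d^*$.
\end{proof}

\subsection{Range Mode and Range Minority}

The division into light colors, recently updated colors and colors near the ends of the query follows \cite{SX20,GPVX21}. We add a division into small instances, so that the polynomial pre-processing can be repeated when the array changes.

\begin{prop}\label{prop:mode}
Under \eqref{eq:param}, Dynamic Range Mode and Dynamic Range Minority can be solved with $\poly(n)$ pre-processing time, amortized update time $\tO(n^{2\alpha}/K)$ and amortized query time $\tO(n^{1-\alpha}/K)$.
\end{prop}
\begin{proof}
List labeling \cite{IKR81} keeps the sequence in order in $O(n)$ slots, with $O(\log^2n)$ amortized moves per update. A search tree translates ranks into slots. We may therefore assume that there are $n$ fixed slots, that $n$ is a power of two, and that an update fills or clears one slot. A search tree for each color gives its frequency in any range in $\tO(1)$ time. It thus suffices to produce a short list of candidates that contains a correct answer.

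Let $m=\Theta(n^\alpha)$ be a power of two, and put
\[
\ell=\frac{n}{mK},\qquad D=\frac{2nK}{m}=2K^2\ell,\qquad G=\frac{mK}{s}.
\]
We take $\delta$ small enough that $\ell$, $G$ and $D/s$ are positive integers and that every term $m\poly(s)$ below is $O(m^2/K)$.

After every $n$ updates, we rebuild by inserting all elements into an empty structure. A color is \emph{light} until its frequency exceeds $m/K$, and is then \emph{heavy} until the next rebuild. At most $2n$ elements are inserted between rebuilds, so at most $D$ colors become heavy.

\emph{Light colors.} Suppose a light color occupies slots $p_1<\dots<p_k$, and set $p_0=0$ and $p_{k+1}=n+1$. For all $1\le u\le v\le k$, store the point $(p_{u-1},p_u,p_v,p_{v+1})$ with value $v-u+1$ in one common dynamic range tree. For a query $[l,r]$, each light color present has exactly one point with $p_{u-1}<l\le p_u$ and $p_v\le r<p_{v+1}$. Its value is the frequency of that color. So a best light color is found in $\tO(1)$ time, and an update costs $\tO(m^2/K^2)$.

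\emph{Heavy colors.} We keep these in a separate array and number them from $[D]$. When a color becomes heavy, its elements are moved there one at a time. This gives $O(1)$ amortized heavy updates per update.

Cut the slots into blocks of length $\ell$, and combine the blocks into $G$ superblocks of $s$ blocks each. Cut $[D]$ into groups of $s$ colors. For each group and each pair of superblocks $I\le J$, create an instance of Lemma~\ref{lem:maxplus} with
\begin{align*}
a_{id}&=-(\text{frequency of $d$ in the first $i-1$ blocks of $I$}),\\
b_{jd}&=\text{frequency of $d$ in the first $j$ blocks of $J$},\\
x_d&=\text{frequency of $d$ in superblocks $I,\dots,J-1$}.
\end{align*}
For a range running from block $i$ of $I$ to block $j$ of $J$, the frequency of $d$ is $v(i,j,d)$.

A \emph{phase} consists of $\ell$ heavy updates. At its start, we pre-process again every instance whose matrices have changed, and we start a new session of every instance. When a color is first updated in the phase, it becomes \emph{dirty} and is deleted from all sessions containing it.

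One update changes the matrices of $O(G)$ instances, so it causes $\tO(m\poly(s))$ pre-processing. Building the empty structure costs $\tO(G^2D\poly(s))$, which is also $\tO(m\poly(s))$ per update. The cost of the sessions per update is
\[
\tO\left(\frac1\ell\cdot\frac{G^2D}{s}\cdot\frac{s^3}{w}\right)=\tO\left(\frac{m^2K^4}{w}\right)=\tO(m^2/K).
\]

\emph{Mode queries.} The candidates include all dirty colors and all colors in the two \emph{end blocks}, which contain $l$ and $r$. These are $O(\ell)$ colors. If there are blocks strictly between the end blocks, we query their union in each of the $D/s$ groups and add the answers.

Suppose an optimal heavy color $d^*$ is not dirty and does not occur in an end block. Then all its occurrences in $[l,r]$ lie in this inner range. The answer from its group has at least as many occurrences there, so it is also optimal.

At the start of the phase, each color that is steep for $j$ has more than $w$ occurrences in blocks $\hat\jmath+1,\dots,j$ of $J$. These blocks have fewer than $w\ell$ slots, so at most $\ell$ colors are steep over all groups. The query time is $\tO(\ell+D/w)=\tO(\ell)$.

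\emph{Minority queries.} Here we must also exclude absent colors. At the start of a phase, call a color \emph{interior} for $(I,J)$ if it occurs in a superblock strictly between $I$ and $J$. Call it \emph{local} if it occurs in $I$ or $J$ and is not interior. We negate $a,b,x$, and delete all non-interior colors at the start of each session.

For a given color and a given $J$, at most one $I<J$ contains the color with no occurrence between $I$ and $J$. The symmetric statement also holds, and there are $G$ pairs with $I=J$. So each color is local for at most $3G$ pairs. For every range $(I,i,J,j)$ of blocks, we sort by frequency the local colors that occur in it. This costs $\tO(GDs^2)$ per phase, or $\tO(m\poly(s))$ per update.

A query now uses the outer range, which includes both end blocks. The candidates are the dirty colors, the colors of the end blocks, the answers of all groups, and the first color in the sorted local list that is neither dirty nor in an end block. Finding them takes $\tO(\ell)$ time.

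Suppose again that an optimal $d^*$ is neither dirty nor in an end block. Its frequency in $[l,r]$ equals its frequency in the outer range. If $d^*$ is local, the local candidate is at least as good. Otherwise $d^*$ is interior. The answer from its group is then interior and not dirty, so it occurs in $[l,r]$. Its frequency there is at most its outer frequency, which is at most that of $d^*$.
\end{proof}

\subsection{Dynamic 2-Pattern Document Retrieval}

\begin{prop}\label{prop:doc}
Under \eqref{eq:param} with $\alpha=1/3$, the decision version of Dynamic $2$-Pattern Document Retrieval can be solved with $\poly(n)$ pre-processing time, amortized update time $\tO(n^{2/3}/K)$ and amortized query time $\tO(|T_1|+|T_2|+n^{2/3}/K)$.
\end{prop}
\begin{proof}
As in \cite{FKMS03,JX22}, sort all suffixes and color each by its string. Binary search turns each pattern into an interval, and we must decide whether some on color occurs in both intervals. Take $m,\ell,D$ as above.

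For every on color of frequency at most $m/K$, store all ordered pairs of its positions in a common two-dimensional range tree. This handles these colors with update time $\tO(m^2/K^2)$ and query time $\tO(1)$.

There are at most $D$ other colors. For each of the $O(mK)$ dyadic unions of blocks of length $\ell$, let $A_i=B_i$ be the set of these colors that occur in it. Split this instance into $O(m^2K^2D/s^3)$ instances of Lemma~\ref{lem:dec}. Every $\ell$ updates, start new sessions on the colors that are on, and delete a color from them when it is switched. This costs $\tO(m^2K^4/\lambda)$ per update.

A query directly checks the $O(\ell)$ colors that were switched in this phase or occur in an end block of either interval. The remaining blocks of each interval form $O(\log n)$ dyadic unions. We query every pair of them in all $D/s$ color groups, in $\tO(D/\lambda)=\tO(\ell)$ total time.
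\end{proof}

\subsection{Choosing the Parameters}\label{sec:finish}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:fast}]
Choose $h,g,K$, in this order, as the largest powers of two with
\[
h^2\le n^\delta,\qquad g^2\le\sigma(h),\qquad K^{450}\le\sigma(g).
\]
Then $\lambda^3=K^{450}\le\sigma(g)\le g$, and so $g\lambda^2\le g^2\le\sigma(h)$. Thus \eqref{eq:param} holds.

If Hypothesis~\ref{hyp} fails, we can take $\sigma(t)=t^\eps$ for some $0<\eps\le1$, which gives $K=n^{\Omega(1)}$. Propositions~\ref{prop:mode} and~\ref{prop:doc} then refute each of (b), (c) and (d). Together with Section~\ref{sec:lower}, this proves Theorem~\ref{thm:main}.

The algorithm of \cite{CLW26} gives $\sigma(t)=2^{c\sqrt{\log t}}$ for a constant $c>0$, with no pre-processing. Then $\log g=\Theta(\sqrt{\log n})$ and $\log K=\Theta(\log^{1/4}n)$. Proposition~\ref{prop:mode} with $\alpha=1/3$ proves Theorem~\ref{thm:fast}.
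\end{proof}

\section{Lower Bounds for Monotone Data Structures}\label{sec:mono}

In this section every inserted element has a multiplicity in $\{0,1\}$. A query asks for the frequency of the mode, that is, the largest total multiplicity of a color in the range.

A \emph{monotone data structure} is deterministic and has cells holding real numbers. An insertion places its multiplicity in a new cell. A step writes into a cell any coordinatewise nondecreasing function of $r$ cells, at cost $r$. The answer to a query is the content of a designated cell. The steps and the designated cell may depend arbitrarily, at no cost, on all positions, colors and ranges seen so far. They may not depend on the multiplicities.

The proof adapts the lower bounds for Boolean sums of Mehlhorn \cite{Meh79} and Pippenger \cite{Pip80}. It handles real-valued gates through the paths of Karchmer and Wigderson \cite{KW90} and a bottleneck count in the style of Haken and Cook \cite{HC99}.

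\begin{proof}[Proof of Theorem~\ref{thm:mono}]
Let $m=\lceil n^\alpha\rceil$, $D=\lfloor n/(4m)\rfloor$ and $k=\lceil2\log n\rceil$. Choose all $A_i,B_j\subseteq[D]$ independently and uniformly at random. For $e=(i,j)$, write $R_e=A_i\cap B_j$.

The probability that some $k$ of the sets $A_i$ share $k$ elements is at most $(mD)^k2^{-k^2}\le n^{-k}$, and likewise for the $B_j$. The sum $\sum_e|R_e|$ has mean $m^2D/4$ and never exceeds $m^2D$, so it is at least $m^2D/5$ with probability at least $1/16$. We can thus fix the sets so that $\sum_e|R_e|\ge m^2D/5$ and every set of $k$ colors lies in $R_e$ for at most $k^2$ pairs $e$.

Build the array of Section~\ref{sec:gadget} with all multiplicities equal to $1$. In a phase, insert every color $d$ in the middle with multiplicity $x_d$, make the $m^2$ queries, and delete these elements. Fix the multiplicities of all earlier phases. The steps of this phase then form a circuit of nondecreasing gates on $x\in\{0,1\}^D$, with older cells as constants. Its number of wires is the cost of the phase.

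Let $y_d$ be the indicator vector of $\{d\}$, and let $z_e$ be that of $[D]\setminus R_e$. Say that a gate $v$ \emph{separates} $(e,d)$ if $v(y_d)>v(z_e)$. This forces $d\in R_e$, since otherwise $y_d\le z_e$. Conversely, if $d\in R_e$, the output gate of query $e$ separates $(e,d)$. Indeed, by \eqref{eq:freq} its value is $\kappa_{ij}+3$ on $y_d$ and at most $\kappa_{ij}+2$ on $z_e$.

If a computed gate separates $(e,d)$, then by monotonicity so does one of its arguments. Constants separate nothing, and the only input that can separate $(e,d)$ is $x_d$. So for every $d\in R_e$ there is a path of separating gates from $x_d$ to the output of $e$.

For each gate $v$, let $C_v$ consist of $k$ colors $d$ with the largest values $v(y_d)$, breaking ties arbitrarily. The input gate $x_d$ has $d$ in its set. For each $e$, all but at most $k$ colors $d\in R_e$ lie outside the set of the output gate. For each such $d$, the path contains a wire $u\to v$ with $d\in C_u$ and $d\notin C_v$. Charge $(e,d)$ to this wire.

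If $(e,d)$ is charged to $u\to v$, then every $d'\in C_v$ has $v(y_{d'})\ge v(y_d)>v(z_e)$. Hence $C_v\subseteq R_e$. This leaves at most $k^2$ choices for $e$, and $d\in C_u$ leaves $k$ choices for $d$. So the phase costs at least
\[
\frac{m^2D/5-m^2k}{k^3}=\Omega\left(\frac{m^2D}{\log^3n}\right).
\]
It has $2D$ updates and $m^2$ queries. Repeating it until the initial cost is negligible proves the lower bound.

For the upper bound, use the range tree from Proposition~\ref{prop:mode} for the colors with at most $m$ elements. The value of a point is now a sum of multiplicities, and tree nodes store maxima. The $O(m^2)$ sums of one color take one addition each. Every color also has a search tree of partial sums, and a query consults these for the at most $n/m$ remaining colors. The shapes of all trees depend only on positions and colors. This data structure is monotone, with update cost $\tO(m^2)$ and query cost $\tO(n/m)$.
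\end{proof}

\begin{thebibliography}{BGSV19}

\bibitem[AFK+24]{AFK24} A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, and R.~Meka. New graph decompositions and combinatorial Boolean matrix multiplication algorithms. STOC 2024.

\bibitem[AV26]{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.

\bibitem[BGSV19]{BGSV19} K.~Bringmann, F.~Grandoni, B.~Saha, and V.~Vassilevska Williams. Truly subcubic algorithms for language edit distance and RNA folding via fast bounded-difference min-plus product. SIAM J. Comput., 2019.

\bibitem[CDL+14]{CDL14} T.~M. Chan, S.~Durocher, K.~G. Larsen, J.~Morrison, and B.~T. Wilkinson. Linear-space data structures for range mode query in arrays. Theory Comput. Syst., 2014.

\bibitem[CKL07]{CKL07} A.~Czumaj, M.~Kowaluk, and A.~Lingas. Faster algorithms for finding lowest common ancestors in directed acyclic graphs. Theor. Comput. Sci., 2007.

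\bibitem[CL15]{CL15} T.~M. Chan and M.~Lewenstein. Clustered integer 3SUM via additive combinatorics. STOC 2015.

\bibitem[CLW26]{CLW26} P.~Cui, Y.~Liu, and D.~P. Woodruff. Combinatorial Boolean matrix multiplication in $n^3/2^{\Omega(\sqrt{\log n})}$ time. arXiv:2611.06717.

\bibitem[EHMS18]{EHMS18} H.~El-Zein, M.~He, J.~I. Munro, and B.~Sandlund. Improved time and space bounds for dynamic range mode. ESA 2018.

\bibitem[FKMS03]{FKMS03} P.~Ferragina, N.~Koudas, S.~Muthukrishnan, and D.~Srivastava. Two-dimensional substring indexing. J. Comput. Syst. Sci., 2003.

\bibitem[GPVX21]{GPVX21} Y.~Gu, A.~Polak, V.~Vassilevska Williams, and Y.~Xu. Faster monotone min-plus product, range mode, and single source replacement paths. ICALP 2021.

\bibitem[HC99]{HC99} A.~Haken and S.~A. Cook. An exponential lower bound for the size of monotone real circuits. J. Comput. Syst. Sci., 1999.

\bibitem[HP24]{HP24} B.~Hu and A.~Polak. Non-Boolean OMv: One more reason to believe lower bounds for dynamic problems. arXiv:2409.15970.

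\bibitem[IKR81]{IKR81} A.~Itai, A.~G. Konheim, and M.~Rodeh. A sparse table implementation of priority queues. ICALP 1981.

\bibitem[JX22]{JX22} C.~Jin and Y.~Xu. Tight dynamic problem lower bounds from generalized BMM and OMv. STOC 2022. arXiv:2202.11250.

\bibitem[Ko26]{Ko26} Y.~K. Ko. Unconditional Boolean dynamic lower bounds from disjointness. arXiv:2610.10904.

\bibitem[KW90]{KW90} M.~Karchmer and A.~Wigderson. Monotone circuits for connectivity require super-logarithmic depth. SIAM J. Discrete Math., 1990.

\bibitem[Meh79]{Meh79} K.~Mehlhorn. Some remarks on Boolean sums. Acta Informatica, 1979.

\bibitem[Pip80]{Pip80} N.~Pippenger. On another Boolean matrix. Theor. Comput. Sci., 1980.

\bibitem[SX20]{SX20} B.~Sandlund and Y.~Xu. Faster dynamic range mode. ICALP 2020.

\bibitem[VW18]{VW18} V.~Vassilevska Williams and R.~R. Williams. Subcubic equivalences between path, matrix, and triangle problems. J. ACM, 2018.

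\end{thebibliography}
\end{document}
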